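\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}

\title[From $C^1$ to blow-analytic equivalence]
{A direct proof that $C^1$ equivalence implies blow-analytic
equivalence in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 32S15. Secondary: 14B05, 57R45}
\keywords{Blow-analytic equivalence, $C^1$ equivalence, Newton polygon,
Tschirnhaus transformation}

\begin{document}

\begin{abstract}
Koike and Parusi\'nski proved that $C^1$ equivalent real analytic function
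germs of two variables are blow-analytically equivalent. Their proof rests
on the invariance of Puiseux pairs and on the classification of germs by
real tree models. We give a short proof that uses neither. After Tschirnhaus
transformations, one rescaling argument shows that the two germs have the
same weighted initial forms. The same blowings-up then simplify both germs,
and the blow-analytic homeomorphism is built by induction.
\end{abstract}

\maketitle

Two real analytic germs $f,g:(\R^2,0)\to(\R,0)$ are called
\emph{$C^1$ equivalent} when $f=g\circ\sigma$ for some $C^1$ diffeomorphism
germ $\sigma$ of $(\R^2,0)$. This relation is strictly coarser than analytic
equivalence, but it still has continuous moduli. Examples of both phenomena
can be found in the introduction of \cite{KP2}. This paper concerns its
comparison with Kuo's blow-analytic equivalence \cite{kuo80}, which has no
moduli in analytic families of isolated singularities \cite{kuo85}.

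\subsection{Blow-analytic equivalence}
A homeomorphism germ $h$ of $(\R^2,0)$ is \emph{blow-analytic} if
$h\circ\mu=\tilde\mu\circ\Phi$, where $\mu:(M,E)\to(\R^2,0)$ and
$\tilde\mu:(\tilde M,\tilde E)\to(\R^2,0)$ are finite compositions of point
blowings-up and $\Phi:(M,E)\to(\tilde M,\tilde E)$ is an analytic
isomorphism. Here $E$ and $\tilde E$ are the preimages of the origin, and
the surfaces are regarded as germs along them. The germs $f$ and $g$ are
\emph{blow-analytically equivalent} if $f=g\circ h$ for such an $h$.

\subsection{Main result and earlier work}
We give a new proof of the following theorem.

\begin{thm}[Koike and Parusi\'nski {\cite[Theorem 0.2]{KP2}}]\label{main}
Assume that $f=g\circ\sigma$, where $f,g:(\R^2,0)\to(\R,0)$ are real
analytic and $\sigma$ is a $C^1$ diffeomorphism germ of $(\R^2,0)$. Then
$f=g\circ h$ for a blow-analytic homeomorphism $h$, which preserves
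orientation whenever $\sigma$ does.
\end{thm}

The germs are not assumed to be reduced or to have isolated singularities.

The only earlier proof we know of is the original one. It shows that
$\sigma$ respects the horn neighbourhoods of the real and the truncated
complex Newton--Puiseux roots, their Puiseux pairs, and the signs of their
characteristic coefficients. Hence $f$ and $g$ have isomorphic real tree
models. The homeomorphism $h$ is then supplied by the classification theorem
of the separate paper \cite{KP1}.

Here we construct $h$ directly, without these invariants and without the
classification theorem. Of $\sigma$ we keep only a weak local relation
between two germs, called a \emph{link}. We normalise each germ on its own,
and show that linked normalised germs have identical weighted initial forms.
After the blowings-up prescribed by their common Newton polygon, the two
functions are monomial and differ by a unit at all but finitely many points.
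At those points they are linked again and have smaller order, so the
argument can be repeated.

Several ingredients are borrowed. The comparison of one-variable polynomials
under a $C^1$ map, and the detection of a translation by the sum of the
roots, come from \cite[Propositions 1.7 and 1.11]{KP2}. The normalisation is
an iterated Tschirnhaus transformation, similar to Varchenko's construction
of adapted coordinates \cite{varchenko}. Our charts are of the Hsiang--Pati
type used in \cite{BFGG}. The integration of analytic vector fields on a
blown-up space goes back to Kuo \cite{kuo80,kuo85}. Lemma \ref{unit} is a
standard use of the path method \cite{moser}; in \cite{KP1} the
corresponding step is taken from \cite[Proposition 7.2]{fukui}. Our
contribution is the link relation, the rescaling proof of Proposition
\ref{key}, and the induction they allow.

\subsection{Organisation of the paper}
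Section \ref{local} is local and contains the comparison of initial forms.
Section \ref{global} provides the automorphisms of a blown-up plane from
which $h$ is assembled. The induction is carried out in Section
\ref{induction}.

\subsection{Observations}\label{observations}
Beyond the elementary properties of blowings-up and of flows, we quote two
classical results.

\begin{itemize}
\item[(A)] If $0\ne F\in\R\{u,v\}$ and $\phi\in v\R[[v]]$ satisfy
$F(\phi(v),v)=0$, then $\phi$ converges. This is part of the
Newton--Puiseux theorem, cf.\ \cite[Chapter 2]{wall}.
\item[(B)] (Cartan's Theorem B \cite{cartan,grauert}.) A coherent analytic
sheaf on a second countable real analytic manifold $\Omega$ has vanishing
$H^1$. Consequently, if $L$ is a morphism of coherent sheaves on $\Omega$,
an equation $L\eta=b$ that is solvable near each point is solvable on
$\Omega$.
\end{itemize}

Note also that an analytic isomorphism lifts to the blowings-up of
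corresponding points. Hence any composition $\nu:(M,E)\to(\R^2,0)$ of point
blowings-up and analytic isomorphisms can be written as
$\tilde\mu\circ\Phi$. For $\mu:(M,E)\to(\R^2,0)$ as above, the map
$\nu\circ\mu\inv$, extended by $0\mapsto0$, is then a homeomorphism by
properness, and it is blow-analytic.

\section{Comparison of weighted initial forms}\label{local}

In this section $F$ and $G$ are non-zero elements of $\R\{u,v\}$. If $v^e$
is the highest power of $v$ dividing $F$, we call the order of vanishing of
$(F/v^e)(u,0)$ at $u=0$ the \emph{order} of $F$.

A \emph{weight} is a pair $(p,q)$ of coprime positive integers. The
\emph{initial form} $F_{p,q}$ is the sum of the terms $a_{ij}u^iv^j$ of $F$
for which $pi+qj$ takes its least value $d$. Thus
\begin{equation}\label{initial}
F(t^pu,t^qv)=t^d\bigl(F_{p,q}(u,v)+O(t)\bigr).
\end{equation}

A \emph{shear} is a map germ $(u,v)\mapsto(u+v\alpha,\,v+v^2\beta)$ with
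$\alpha,\beta\in\R\{u,v\}$. The shears are the analytic automorphisms that
induce the identity on $\{v=0\}$ and on its normal bundle, so they form a
group. For $\phi\in v\R\{v\}$ we denote by $T_\phi$ the shear
$(u+\phi(v),v)$.

\subsection{Centred germs}

\begin{defn}
A non-zero polynomial in one variable is \emph{centred} if its complex
roots, counted with multiplicity, have sum zero. In particular, non-zero
constants are centred. The germ $F$ is \emph{centred} if $F_{l,1}(z,1)$ is
centred for every integer $l\ge1$.
\end{defn}

\begin{lem}\label{centre}
There is $\phi\in v\R\{v\}$ such that $F\circ T_\phi$ is centred.
\end{lem}

\begin{proof}
The substitution $u\mapsto u+c_lv^l$ replaces $F_{l,1}(z,1)$ by
$F_{l,1}(z+c_l,1)$ and does not change $F_{j,1}$ for $j<l$. For
$l=1,2,\dots$ in turn, perform the substitution that centres the $l$-th
polynomial, taking $c_l=0$ when that polynomial is constant. With
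$\phi=\sum c_lv^l$, the formal series $F(u+\phi(v),v)$ is centred.

If $F(\phi(v),v)=0$, then $\phi$ converges by (A). Otherwise
$F(u+\phi(v),v)$ contains a pure power $v^j$. For $l>j$ the $l$-th
polynomial is then constant, so $\phi$ is a polynomial.
\end{proof}

A centred germ remains centred at every scale, even a scale that is not a
power of $v$.

\begin{lem}\label{rescale}
Let $F$ be centred, and let $r_n,v_n$ be non-zero reals tending to $0$.
After passing to a subsequence, there are $N_n>0$ such that
$F(r_nz,v_nw)/N_n$ converges, locally uniformly on $\R^2$, to a polynomial
$\bar F(z,w)$ for which $\bar F(z,1)$ is non-zero and centred.
\end{lem}

\begin{proof}
Let $I$ be the finite set of exponents of the monomials of $F$ that are
minimal for divisibility. Distinct elements $(i,j)$ of $I$ have distinct
$i$, and $F=\sum_I\omega_{ij}u^iv^j$ with units $\omega_{ij}$. Put
$N_n=\max_I|r_n^iv_n^j|$. Along a subsequence, each $r_n^iv_n^j/N_n$ has a
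limit $b_{ij}$, and these limits are not all zero. This gives the
convergence, with $\bar F=\sum_Ib_{ij}\omega_{ij}(0)z^iw^j$ and
$\bar F(z,1)\not\equiv0$.

If $\bar F(z,1)$ does not contain two consecutive powers of $z$, it is
centred. If it does, they come from exponents $(i,j)$ and $(i+1,j-l)$ in $I$
with $l\ge1$, and so $r_n/v_n^l\to b\ne0$. By \eqref{initial} with $t=v_n$,
the polynomial $\bar F(z,1)$ is then proportional to $F_{l,1}(bz,1)$, which
is centred.
\end{proof}

\subsection{Linked germs}

\begin{defn}
We say that $F$ is \emph{linked} to $G$ if there are functions $U,W$,
defined for small $(u,v)$ with $v\ne0$ and differentiable in $u$, such that
\[
F(u,v)=G(U,vW),\qquad
\lim_{(u,v)\to0}(U,\,W,\,\partial_uU,\,\partial_uW)=(0,1,1,0).
\]
\end{defn}

No regularity in $v$ is required. We put $s(v)=U(0,v)$. The mean value
theorem gives
\begin{equation}\label{mvt}
U(u,v)=s(v)+u\,(1+o(1))\quad\text{as }(u,v)\to0.
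\end{equation}

\begin{lem}\label{shear}
If $F$ is linked to $G$, then $F\circ T_\phi$ is linked to $G\circ\Psi$ for
every $\phi\in v\R\{v\}$ and every shear $\Psi$.
\end{lem}

\begin{proof}
To replace $F$ by $F\circ T_\phi$, compose $U$ and $W$ with $T_\phi$. To
replace $G$ by $G\circ\Psi$, write $\Psi\inv=(u+v\alpha,v+v^2\beta)$ and use
\[
U+vW\alpha(U,vW),\qquad W+vW^2\beta(U,vW)
\]
instead of $U,W$. The added terms and their $u$-derivatives are $O(v)$.
\end{proof}

The next proposition is the main step. We know nothing about the
displacement $s(v)$ except that it tends to $0$, so we take its size into
the scale at which the germs are compared.

\begin{prop}\label{key}
Let $F$ and $G$ be centred, with $F$ linked to $G$. Then, for every weight
$(p,q)$:
\begin{enumerate}
\item $F_{p,q}=G_{p,q}$, and the polynomials $F_{p,q}(z,\pm1)$ are centred;
\item if $F_{p,q}$ depends on $u$, then $s(v)=o(|v|^{p/q})$.
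\end{enumerate}
\end{prop}

\begin{proof}
Take any sequence $v_n\to0$ of constant sign $\eps=\pm1$, and put
\[
\rho_n=|v_n|^{p/q},\qquad r_n=\max\{\rho_n,|s(v_n)|\}.
\]
Pass to a subsequence along which $s(v_n)/r_n$ has a limit $c$ and Lemma
\ref{rescale} holds for $F$ and for $G$, with constants $N_n$ and $N_n'$.
Let $P(z)=\bar F(z,1)$ and $Q(z)=\bar G(z,1)$. By \eqref{mvt}, for each
$z\in\R$,
\[
\frac{F(r_nz,v_n)}{N_n'}
=\frac{G\bigl(r_n(z+c+o(1)),\,v_n(1+o(1))\bigr)}{N_n'}
\longrightarrow Q(z+c).
\]
Since $P$ and $Q$ are non-zero, $N_n/N_n'$ has a finite positive limit. We
may therefore take $N_n'=N_n$, and then
\[
P(z)=Q(z+c).
\]
The sums of the roots of $P$ and $Q$ differ by $c\deg P$, and both vanish.
So $c=0$ or $P$ is constant. In either case $P=Q$ and
\begin{equation}\label{limits}
F(\rho_nz,v_n)/N_n\to P(z),\qquad G(\rho_nz,v_n)/N_n\to P(z).
\end{equation}
Indeed, if $c=0$, then $r_n=\rho_n$ for large $n$. If $P$ is constant, then
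\eqref{limits} follows from $\rho_n\le r_n$ and locally uniform convergence.

Compare \eqref{limits} with \eqref{initial} for $t=|v_n|^{1/q}$. We find
that $d$ is the same for $F$ and $G$, and that $F_{p,q}(z,\eps)$ and
$G_{p,q}(z,\eps)$ are the same positive multiple of $P$. This proves (1).

If $F_{p,q}$ depends on $u$, then $P$ is not constant. Hence $c=0$ and
$s(v_n)/\rho_n\to0$. Every sequence of non-zero reals tending to $0$ has a
subsequence with this property, which proves (2).
\end{proof}

\begin{cor}\label{next}
Under the same assumptions, let $\eps=\pm1$, let $z_0\ne0$ be a real root of
$P(z)=F_{p,q}(z,\eps)$, and put
\begin{equation}\label{chart}
\pi(u,v)=\bigl((z_0+u)v^p,\ \eps v^q\bigr).
\end{equation}
Then $F\circ\pi$ is linked to $G\circ\pi$, and $F\circ\pi$ has smaller order
than $F$.
\end{cor}

\begin{proof}
Define $U_1$ and $W_1$ by
\[
z_0+U_1=v^{-p}\cdot(UW^{-p/q})\circ\pi,\qquad W_1=W^{1/q}\circ\pi .
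\]
Then $\pi(U_1,vW_1)=(U,vW)\circ\pi$, so $F\circ\pi=(G\circ\pi)(U_1,vW_1)$.
Clearly $W_1\to1$, and
\[
\partial_uU_1=\bigl(\partial_u(UW^{-p/q})\bigr)\circ\pi\to1,\qquad
\partial_uW_1=v^p\cdot\bigl(\partial_u(W^{1/q})\bigr)\circ\pi\to0 .
\]
As $P$ has a root, $F_{p,q}$ depends on $u$. Proposition \ref{key}(2) and
\eqref{mvt} give $U\circ\pi=v^p(z_0+o(1))$, so $U_1\to0$. This proves the
first claim.

By \eqref{initial}, the order of $F\circ\pi$ is the multiplicity of $z_0$ as
a root of $P$. Let $k$ be the order of $F$. Since $F$ is divisible by $v^e$
and contains the monomial $u^kv^e$, we have $\deg P\le k$. If $z_0$ had
multiplicity $k$, the roots of $P$ would have sum $kz_0\ne0$, whereas $P$ is
centred.
\end{proof}

\section{Construction of analytic automorphisms}\label{global}

Let $\mu:(M,E)\to(\R^2,0)$ be a composition of at least one point
blowing-up. Let $D\supset E$ be a normal crossing curve in the germ $(M,E)$.
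Thus at each point of $E$ there are coordinates in which $D$ is $\{v=0\}$ or
$\{uv=0\}$. A function germ at such a point is \emph{monomial} if it is a
unit times $v^j$ in the first case, or a unit times $u^iv^j$ in the second.

\begin{defn}
Analytic functions $F$ and $G$ \emph{match} at $a\in E$ if $F$ is monomial
at $a$ and $G/F$ is analytic at $a$, with value $1$ there.
\end{defn}

Let $\V$ be the sheaf on $M\times\R$ of analytic time-dependent vector
fields on $M$ of the local form $\tau\xi$, where $\tau$ is a reduced
equation of $E$ and $\xi$ is tangent to $D$. In the two cases above it has
the bases $\tau\partial_u,\tau v\partial_v$ and
$\tau u\partial_u,\tau v\partial_v$. So $\V$ is locally free, hence
coherent.

A section $\eta$ of $\V$ near $E\times[0,1]$ vanishes on this compact set.
Its flow $\Psi_t$, $0\le t\le1$, therefore consists of analytic
automorphisms of the germ $(M,E)$ that fix $E$ pointwise. We call
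$\Psi=\Psi_1$ an \emph{admissible automorphism}.

\begin{lem}\label{stable}
Let $\Psi$ be admissible and let $a\in E$.
\begin{enumerate}
\item If $F$ and $G$ match at $a$, then so do $F$ and $G\circ\Psi$.
\item In any coordinates at $a$ with $D=\{v=0\}$, the map $\Psi$ is a shear.
\end{enumerate}
\end{lem}

\begin{proof}
If $H$ is monomial at $a$, then $\eta H=\theta H$, where $\theta$ is
analytic near $\{a\}\times[0,1]$ and vanishes on $E\times[0,1]$. Hence
\[
H\circ\Psi=H\cdot\exp\int_0^1\theta(\Psi_t,t)\,dt,
\]
and the last factor is analytic and equals $1$ on $E$. Take $H=G$ for (1)
and $H=v$ for (2).
\end{proof}

\begin{lem}\label{move}
Let $(u,v)$ be coordinates at $a\in E$ with $D=\{v=0\}$, and let $G$ be a
non-zero analytic germ at $a$. Then $G\circ\Psi$ is centred in these
coordinates for some admissible $\Psi$.
\end{lem}

\begin{proof}
By Lemma \ref{centre}, choose $\phi$ such that $G\circ T_\phi$ is centred.
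For small $\delta>0$ consider the surface
\[
S=\{(t\phi(v),v,t)\ ;\ |v|<\delta,\ -1<t<2\}\subset M\times\R .
\]
The compact set $\bar S\setminus S$ misses $E\times[0,1]$, and $S$ is a
closed submanifold of its complement $\Omega$. Let $\mathcal I$ be the ideal
sheaf of $S$ in $\Omega$. The field $\phi(v)\partial_u$ is a section of $\V$
near $S$, so it defines a section of $\V/\mathcal I\V$ on $\Omega$. By (B)
this lifts to a section $\eta$ of $\V$ on $\Omega$. The curves
$t\mapsto(t\phi(v),v)$ are trajectories of $\eta$, so the resulting
admissible automorphism satisfies $\Psi(0,v)=(\phi(v),v)$.

By Lemma \ref{stable}(2), $T_\phi\inv\circ\Psi$ is a shear. It fixes
$\{u=0\}$, so it multiplies $u$ and $v$ by units equal to $1$ at the origin.
Such a substitution changes no initial form. Hence $G\circ\Psi$ has the same
initial forms as $G\circ T_\phi$.
\end{proof}

\begin{lem}\label{unit}
Let $F$ and $G$ be analytic functions on $(M,E)$ that vanish on $E$ and
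match at every point of $E$. Then $F=G\circ\Psi$ for some admissible $\Psi$.
\end{lem}

\begin{proof}
We have $G=(1+\theta)F$, where $\theta$ is analytic and vanishes on $E$. Put
$F_t=(1+t\theta)F$ and consider the equation
\begin{equation}\label{path}
\eta F_t=-\theta F
\end{equation}
for a section $\eta$ of $\V$. At $a\in E$ choose coordinates with
$\{v=0\}\subset E$ and $D\subset\{uv=0\}$. Near $\{a\}\times[0,1]$ the
function $F_t$ is a unit times $u^iv^j$ with $j\ge1$. Hence $v\partial_vF_t$
is a unit times $F$, and
\[
\eta=-\theta\,\frac{F}{v\partial_vF_t}\;v\partial_v
\]
is a local solution of \eqref{path}. By (B) there is a solution on a
neighbourhood of $E\times[0,1]$. For its flow,
$\frac{d}{dt}(F_t\circ\Psi_t)=(\theta F+\eta F_t)\circ\Psi_t=0$, and so
$G\circ\Psi_1=F$.
\end{proof}

\section{$C^1$ equivalence implies blow-analytic equivalence}
\label{induction}

Let $f=g\circ\sigma$ be as in Theorem \ref{main}. We may assume
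$f\not\equiv0$. Put $A=D\sigma(0)$ and replace $g$ by $g\circ A$ and
$\sigma$ by $A\inv\circ\sigma$, so that $D\sigma(0)=\id$. It suffices to
find an orientation preserving $h$ for the new pair, since $A\circ h$ then
serves for the original one.

A \emph{stage} of the construction consists of $\mu:(M,E)\to(\R^2,0)$ and
$D$ as in Section \ref{global}, a composition $\nu:(M,E)\to(\R^2,0)$ of
point blowings-up and analytic isomorphisms, and a finite set $Z\subset E$.
Writing $F=f\circ\mu$ and $G=g\circ\nu$, we require that:
\begin{itemize}
\item[(i)] $\nu\circ\mu\inv$ preserves orientation;
\item[(ii)] $F$ and $G$ match at every point of $E\setminus Z$;
\item[(iii)] each point of $Z$ is equipped with coordinates $(u,v)$ in which
$D=\{v=0\}$ and $F$ is linked to $G$.
\end{itemize}
The \emph{order} of a point of $Z$ is the order of $F$ in its coordinates.

Replacing $\nu$ by $\nu\circ\Psi$, with $\Psi$ admissible, turns a stage
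into a stage and leaves the orders unchanged. Condition (i) persists along
the isotopy $\nu\circ\Psi_t\circ\mu\inv$. Conditions (ii) and (iii) persist
by Lemmas \ref{stable} and \ref{shear}.

\subsection{The first blowing-up}

\begin{lem}\label{start}
There exists a stage.
\end{lem}

\begin{proof}
Let $\mu=\nu$ be the blowing-up of the origin, and let $D=E$. Since
$f(tx,ty)=g(tx+o(t),ty+o(t))$, the germs $f$ and $g$ have the same lowest
homogeneous form $f_m$. Let $Z$ be the set of zeros of $f_m$ in
$E=\R\mathbb P^1$.

Given $a\in E$, choose linear coordinates $(x,y)$ such that $a$ is the
origin of the chart $\mu(u,v)=(uv,v)$. Both $F$ and $G$ have the form
$v^m(f_m(u,1)+O(v))$, which gives (ii). Define $U$ and $W$ by
\[
(UW,\,W)=v\inv\sigma(uv,v).
\]
Then $G(U,vW)=g(\sigma(uv,v))=F(u,v)$. As $(u,v)\to0$ we have
$(UW,W)\to(0,1)$, because $D\sigma(0)=\id$. We also have
\[
\partial_u(UW,W)=(\partial_x\sigma)(uv,v)\to(1,0),
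\]
because $\sigma$ is $C^1$. These limits give (iii).
\end{proof}

The diffeomorphism $\sigma$ will not be used again.

\subsection{The inductive step}

\begin{prop}\label{step}
Given a stage and a point $a\in Z$, there is a stage in which $a$ is
replaced by finitely many points (possibly none) of smaller order, while the
other points of $Z$ keep their orders.
\end{prop}

\begin{proof}
Change the coordinates at $a$ by some $T_\phi$ so that $F$ is centred (Lemma
\ref{centre}). This preserves the order, and it preserves the link by Lemma
\ref{shear}. Next replace $\nu$ by $\nu\circ\Psi$ so that $G$ is centred in
the same coordinates (Lemma \ref{move}). By Proposition \ref{key}, $F$ and
$G$ now have the same initial forms at $a$. In particular they have the same
Newton polygon and the same coefficients at its vertices.

Add the curve germ $\{u=0\}$ to $D$, so that $a$ is a crossing point of $D$.
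We blow up crossing points lying over $a$. Each time we compose both $\mu$
and $\nu$ with the blowing-up, and replace $D$ and $E$ by their preimages.
This changes neither $\nu\circ\mu\inv$ nor the situation at the points of
$E\setminus\{a\}$. The preimage of $a$ is covered by charts
\[
u=X^{p'}Y^p,\qquad v=X^{q'}Y^q,\qquad p'q-pq'=\pm1,
\]
in which $D=\{XY=0\}$. The cones spanned by $(p',q')$ and $(p,q)$ subdivide
the positive quadrant, and blowing up the origin of a chart divides its cone
along $(p+p',q+q')$. By the Euclidean algorithm, any weight can be made to
appear after finitely many such divisions. We continue until the normals of
all compact edges of the Newton polygon have appeared. There are then two
kinds of points over $a$.

\smallskip
\emph{The origin of a chart.} No edge normal lies in the interior of the
cone of the chart. So a single vertex of the polygon minimises both
$p'i+q'j$ and $pi+qj$. In the variables $X,Y$, the monomial of this vertex
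properly divides all other monomials of $F$ and $G$. It has the same
coefficient in both, so $F$ and $G$ match at this point.

\smallskip
\emph{Any other point.} Up to exchanging $X$ and $Y$, it is a point
$(X_0,0)$ of a chart, with $X_0\ne0$ and $p,q>0$. Near it put
$v_1=|X|^{q'/q}Y$. Then
\[
v=\eps v_1^q\quad(\eps=\pm1),\qquad u=\zeta(X)\,v_1^p,\qquad
\zeta(X)=\pm|X|^{\pm1/q}.
\]
Let $z_0=\zeta(X_0)\ne0$ and $u_1=\zeta(X)-z_0$. Then $(u_1,v_1)$ are
analytic coordinates at our point, $D=\{v_1=0\}$, and $(u,v)=\pi(u_1,v_1)$
with $\pi$ as in \eqref{chart}. By \eqref{initial}, both $F\circ\pi$ and
$G\circ\pi$ have the form
\[
v_1^d\bigl(P(z_0+u_1)+O(v_1)\bigr),\qquad P(z)=F_{p,q}(z,\eps).
\]
If $P(z_0)\ne0$, they match. If $P(z_0)=0$, Corollary \ref{next} shows that
they are linked and that the order has dropped. This happens for only
finitely many $X_0$ in each chart, and these are the points that replace $a$
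in $Z$.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}
Start from Lemma \ref{start} and apply Proposition \ref{step} repeatedly,
always to a point of $Z$ of maximal order. Each application lowers either
the maximal order or the number of points attaining it. We therefore reach a
stage with $Z=\emptyset$. Lemma \ref{unit} then gives an admissible $\Psi$
with $f\circ\mu=g\circ\nu\circ\Psi$. Thus
\[
h=\nu\circ\Psi\circ\mu\inv
\]
satisfies $f=g\circ h$. It is a blow-analytic homeomorphism by Subsection
\ref{observations}, and it preserves orientation because it is isotopic to
$\nu\circ\mu\inv$. \qed

\begin{example}
For $f=x^2-y^3$, the first blowing-up leaves one point in $Z$. There
$F=v^2(u^2-v)$ is centred and has order $2$. Two more blowings-up produce
the edge normal $(1,2)$ and leave one point of order $1$, where
$F=v_1^6u_1(2+u_1)$. The next step needs no blowing-up. It only moves the
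strict transform of $\{g=0\}$ onto that of $\{f=0\}$ and adds this curve to
$D$, after which $Z$ is empty.
\end{example}

\end{document}
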